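# A short proof of Molchanov's criterion for non-self-adjoint differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tumanov proved that Molchanov's condition is necessary for compactness of the resolvent of an ordinary differential operator of any order with complex coefficients, and sufficient for Sturm–Liouville operators with sectorial potentials. We give elementary, self-contained proofs of both statements. Necessity follows from a Neumann series and a dimension count, and sufficiency from one integration by parts. The same argument gives Tumanov's non-sectorial sufficient condition, which turns out to be necessary as well. An explicit potential replaces his counterexample.

## 1. Results

Functions are complex-valued, $\mathbb R_+=[0,\infty)$, and $\|\cdot\|$ is the norm of $L^2=L^2(\mathbb R_+)$. An operator $L$ has *compact resolvent* if, for some $\lambda\in\mathbb C$, the operator $L+\lambda$ maps its domain bijectively onto $L^2$ and has a compact inverse. A function $F\in L^1_{\rm loc}(\mathbb R_+)$ satisfies *Molchanov's condition* if

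$$
\lim_{x\to\infty}\int_x^{x+d}|F|=\infty\qquad\text{for every }d>0. \tag{M}
$$

Equivalently, $\int_{I_k}|F|\to\infty$ for every sequence of disjoint intervals $I_k\subset\mathbb R_+$ of equal length.

For $n\ge2$ and $p_1,\dots,p_n\in L^1_{\rm loc}(\mathbb R_+)$, put

$$
l(y)=y^{(n)}+p_1y^{(n-1)}+\dots+p_ny,\qquad P=|p_1|+\dots+|p_n|.
$$

The operator $L_0y=l(y)$ is defined on those compactly supported $y$ for which $y,\dots,y^{(n-1)}$ are absolutely continuous and vanish at $0$, and $l(y)\in L^2$.

**Theorem 1 (necessity).** *If $L_0$ has an extension with compact resolvent, then $P$ satisfies* (M).

For the expression $-y''+qy$ with $q\in L^1_{\rm loc}(\mathbb R_+)$, define $L_0$ in the same way. Fix a boundary form

$$
U(y)=Ay(0)+By'(0),\qquad (A,B)\in\mathbb C^2\setminus\{0\}.
$$

The extension $L_Uy=-y''+qy$ of $L_0$ is defined on all $y\in L^2$ such that $y,y'$ are locally absolutely continuous, $-y''+qy\in L^2$, and $U(y)=0$. No condition is imposed at infinity.

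**Theorem 2 (the criterion).** *Let $q_0\in\mathbb C$, $-\pi<\alpha\le\beta<\pi$ and $\beta-\alpha<\pi$. Suppose that $q(x)-q_0$ lies in the closed sector $\alpha\le\arg z\le\beta$ for all large $x$. Then $L_U$ has compact resolvent if and only if $q$ satisfies* (M).

These are the main results. The next two concern wider sectors.

**Theorem 3 (failure at opening $\pi$).** *For the purely imaginary potential $q(x)=2ix(-1)^{\lfloor x^2\rfloor}$, the operator $L_0$ has no extension with compact resolvent, although $|q(x)|\to\infty$.*

**Theorem 4 (non-sectorial potentials).** *Let $0<\varkappa<\pi$ and $0<\delta<1$. Suppose that on some ray $[x_0,\infty)$ the function $q$ is locally absolutely continuous and*

$$
|q|\ge1,\qquad|\arg q|\le\pi-\varkappa,\qquad|q'|\le4\delta\sin(\varkappa/2)\,|q|^{3/2}\quad\text{a.e.}
$$

*Then the following are equivalent:*

1. *$|q|^{1/2}$ satisfies* (M);
2. *$L_U$ has compact resolvent;*
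3. *$q$ satisfies* (M).

### Previous work

Molchanov [2] proved the criterion for real $q$ bounded below. Lidskii [1] extended it to potentials with values in the first quadrant or in the fourth. Tumanov [6] proved Theorem 1 for constant $p_1$, Theorem 2, the existence of a potential as in Theorem 3, and the implication $1\Rightarrow2$ of Theorem 4. When $p_1$ is constant, (M) for $P$ is the same as his condition on $|p_2|+\dots+|p_n|$.

The proof of necessity in [6] estimates fundamental systems on a sequence of intervals and extracts a norm limit of the corresponding Cauchy operators. It shows that the limiting solutions remain independent, proves in a separate lemma that the limit operator has infinite rank, and concludes by the min–max principle and continuity of singular values.

The proof of sufficiency in [6] imports a limit-point theorem, a theorem on existence of resolvents, and a description of an operator core. It also extends Rellich's criterion to m-sectorial operators, using Kato's theory of forms. The counterexample rests on convergence of eigenvalues and Weyl's inequality for singular values.

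The later paper [7] obtains stronger results for $n=2$, including distributional potentials, which we do not treat. Its proof of necessity follows the same route and quotes the infinite-rank lemma of [6]. Its sufficiency results use sectorial forms and Ismagilov's localization principle. I know of no other proofs of Theorems 1 and 2 in the generality of [6].

### What is new

The main contribution is the proofs, which use none of this machinery.

* For necessity, we restrict the right-hand side to one fixed space of dimension $n+1$. This gives a direct estimate on a single interval, with no limiting operator.
* For sufficiency, one inequality on finite intervals gives injectivity, surjectivity and compactness. It handles every boundary condition and both classes of potentials.

Beyond elementary analysis, we use only the Arzelà–Ascoli theorem and unique solvability of the Cauchy problem for linear equations with locally integrable coefficients [3, §16].

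The statements also go slightly beyond [6]: $p_1$ may be variable, the counterexample is explicit, and Theorem 4 is a criterion.

Several ideas are borrowed. Testing on disjoint intervals and the tail estimate in Step 4 below go back to Molchanov, and both are used in [6]. The two multipliers in Sections 3 and 4 are those of [6]. Exhausting the half-line by finite intervals is Weyl's method [5], and differential inequalities for the energy are a standard device in limit-point criteria. Working with a primitive of $q$, as we do for Theorem 3, is the idea behind the regularization in [4, 7].

## 2. Necessity

We use the following obstruction.

> $(*)$ If the domain of $L_0$ contains an orthonormal sequence $y_k$ with $\sup_k\|L_0y_k\|<\infty$, then no extension $L$ of $L_0$ has compact resolvent.

Indeed, otherwise $y_k=(L+\lambda)^{-1}(L_0+\lambda)y_k$ would have a convergent subsequence.

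**Lemma.** *There is $\varepsilon>0$, depending only on $n$, with the following property. If $I\subset\mathbb R_+$ is an interval of length $h\le1$ and $\int_IP\le\varepsilon$, then some $y\ne0$ in the domain of $L_0$ vanishes outside $I$ and satisfies $\|L_0y\|\le\varepsilon^{-1}h^{-n}\|y\|$.*

*Proof.* Let $I=[x_1,x_1+h]$. The substitution $x=x_1+ht$ turns $h^nl$ into an expression of the same form on $[0,1]$. Its coefficients $h^jp_j(x_1+ht)$ have $L^1$-norms $h^{j-1}\int_I|p_j|\le\int_I|p_j|$. So we may assume $I=[0,1]$, and all norms in this proof are taken on $[0,1]$.

Let $Jf(x)=\int_0^xf$, so that $\|J^jf\|_\infty\le\|f\|_1$ for $j\ge1$. Let $G$ be the space of polynomials of degree at most $n$. Since $J^n$ is injective and $G$ is finite-dimensional, there is $\varepsilon\in(0,\frac12]$, depending only on $n$, such that

$$
\|J^ng\|_2\ge3\varepsilon\|g\|_2\qquad(g\in G).
$$

If $\int_0^1P\le\varepsilon$, the operator $K=\sum_{j=1}^np_jJ^j$ has norm at most $\varepsilon$ on $L^1(0,1)$. For $g\in G$ put

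$$
f=(1+K)^{-1}g=g-Kg+K^2g-\cdots,\qquad y=J^nf.
$$

Then $l(y)=f+Kf=g$ and $\|f-g\|_1\le2\varepsilon\|g\|_1\le2\varepsilon\|g\|_2$. Hence

$$
\|y\|_2\ge\|J^ng\|_2-\|f-g\|_1\ge\varepsilon\|g\|_2=\varepsilon\|l(y)\|_2 .
$$

The functions $y,\dots,y^{(n-1)}$ are absolutely continuous and vanish at $0$. Requiring them to vanish at $1$ imposes $n$ homogeneous linear conditions on $g$. Since $\dim G=n+1$, some $g\ne0$ satisfies them all. The corresponding $y$, extended by zero, is the required function. ∎

**Proof of Theorem 1.** If (M) fails, there are $C,d>0$ and infinitely many disjoint intervals of length $d$ on each of which $\int P\le C$. Fix an integer $N\ge\max(d,C/\varepsilon)$. Cut each interval into $N$ equal parts and keep a part on which $\int P$ is least.

The Lemma applies to all the kept parts, with the same $h=d/N$. The functions it provides, once normalized, form a sequence as in $(*)$. ∎

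## 3. Sufficiency

The following proposition uses a multiplier $w$. For Theorem 2, $w$ is simply a constant of modulus one.

**Proposition.** *Let $x_0,\sigma>0$ and $0\le\delta<1$. Let $w$ be a nowhere vanishing, locally absolutely continuous function on $[x_0,\infty)$ such that, almost everywhere on this ray,*

$$
|w|\le1\le|w|^2|q|,\qquad
\operatorname{Re}w\ge\sigma|w|,\qquad
\operatorname{Re}(wq)\ge\sigma|wq|,\qquad
|w'|\le2\delta\sigma|w||q|^{1/2}. \tag{1}
$$

*If $wq$ satisfies* (M), *then $L_U$ has compact resolvent.*

*Proof.* Extend $w$ to $[0,x_0]$ by the constant $w(x_0)$. Define

$$
e(y)=a|y'|^2+b|y|^2,\qquad
(a,b)=\begin{cases}(1,1)&\text{on }[0,x_0),\\ (|w|,|wq|)&\text{on }[x_0,\infty).\end{cases}
$$

Since $a\le1\le ab$, we have

$$
|y|^2\le e(y),\qquad 2|yy'|\le e(y). \tag{2}
$$

We shall also use the inequality

$$
\max_I|y|^2\le\min_I|y|^2+2\int_I|yy'|, \tag{3}
$$

which holds on any compact interval $I$ by integrating $(|y|^2)'$.

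**Step 1: the energy inequality.** We claim that there are $\lambda,c>0$ with the following property. For every $f\in L^2$, every solution of

$$
-y''+(q+\lambda)y=f,\qquad U(y)=0, \tag{4}
$$

whether square integrable or not, satisfies

$$
c\int_0^Re(y)\le a(R)\,|y'(R)y(R)|+\int_0^R|fy|\qquad(R\ge x_0). \tag{5}
$$

Multiply (4) by $w\bar y$ and integrate by parts:

$$
(wy'\bar y)(0)+\int_0^R\Big(w|y'|^2+w'y'\bar y+w(q+\lambda)|y|^2\Big)
=(wy'\bar y)(R)+\int_0^Rwf\bar y .
$$

The modulus of the right side is at most the right side of (5). We bound the real part of the left side from below.

On $[x_0,R]$, (1) gives $|w'y'y|\le\delta\sigma e(y)$. So for any $\lambda>0$ the real part of the integrand there is at least $(1-\delta)\sigma e(y)$.

The boundary condition gives $|y'(0)y(0)|\le C_U|y(0)|^2$, where $C_U=|A/B|$ if $B\ne0$ and $C_U=0$ otherwise. Put $\mu=\operatorname{Re}w(x_0)>0$ and $C=C_U+\int_0^{x_0}|q|$. The term at $0$ and the integral over $[0,x_0]$ together have real part at least

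$$
\mu\int_0^{x_0}\big(|y'|^2+\lambda|y|^2\big)-C\max_{[0,x_0]}|y|^2 . \tag{6}
$$

By (3) and the arithmetic–geometric mean inequality,

$$
C\max_{[0,x_0]}|y|^2\le\int_0^{x_0}\Big(\frac\mu2|y'|^2+\Big(\frac C{x_0}+\frac{2C^2}\mu\Big)|y|^2\Big).
$$

Thus (6) is at least $\frac\mu2\int_0^{x_0}e(y)$ once $\lambda$ is large enough, independently of $y$ and $f$. Fix such a $\lambda$. Then (5) holds with $c=\min\{\mu/2,(1-\delta)\sigma\}$.

**Step 2: $L_U+\lambda$ is injective.** The solutions of (4) with $f=0$ are the multiples of one nontrivial solution $u$. For $R\ge x_0$, the energy $E(R)=\int_0^Re(u)$ is positive, and (5) gives $cE\le a|u'u|$. In particular, $u$ has no zeros on $[x_0,\infty)$. Since $a^2|u'|^2\le e(u)=E'$ almost everywhere,

$$
c^2\int_{x_0}^\infty\frac1{|u|^2}\le\int_{x_0}^\infty\frac{E'}{E^2}\le\frac1{E(x_0)} .
$$

So $1/u\in L^2(x_0,\infty)$. The product $u\cdot(1/u)=1$ is not integrable on this ray, so $u\notin L^2$.

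**Step 3: $L_U+\lambda$ is surjective.** Given $f\in L^2$, let $v$ solve (4) with $v(0)=v'(0)=0$. For $R\ge x_0$ put $\gamma_R=v(R)/u(R)$. Then $y_R=v-\gamma_Ru$ solves (4) and vanishes at $R$. By (5), (2) and the Cauchy–Schwarz inequality,

$$
\int_0^Re(y_R)\le c^{-2}\|f\|^2 .
$$

In particular, the $y_R$ are bounded in $L^2(0,x_0)$, so the numbers $\gamma_R$ are bounded. Choose $R_k\to\infty$ with $\gamma_{R_k}\to\gamma$, and put $y=v-\gamma u$. Passing to the limit on each fixed interval $[0,T]$, and then letting $T\to\infty$, gives

$$
\|y\|^2\le\int_0^\infty e(y)\le c^{-2}\|f\|^2 . \tag{7}
$$

Thus $y$ belongs to the domain of $L_U$, and $(L_U+\lambda)y=f$.

**Step 4: the inverse is compact.** By (7), it suffices to show that the set

$$
Y=\Big\{y\in C^1(\mathbb R_+):\int_0^\infty e(y)\le1\Big\}
$$

is precompact in $L^2$. Let $d>0$. By (M), there is $T>0$ such that $\int_Ib\ge1$ for every interval $I\subset[T,\infty)$ of length $d$. On such an interval, $\min_I|y|^2\le\int_Ib|y|^2\le\int_Ie(y)$. Hence (2) and (3) give $\int_I|y|^2\le2d\int_Ie(y)$. Summing over consecutive intervals, we obtain

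$$
\int_T^\infty|y|^2\le2d\qquad(y\in Y).
$$

On $[0,T]$ the weight $a$ has a positive lower bound. So $Y$ is bounded in $H^1(0,T)$, and it is precompact in $L^2(0,T)$ by the Arzelà–Ascoli theorem. Since $d$ is arbitrary, $Y$ is totally bounded in $L^2$. ∎

**Proof of Theorem 2.** Necessity is Theorem 1, applied to $-L_U$ with $n=2$, $p_1=0$ and $p_2=-q$.

For sufficiency, replace $\alpha$ by $\min(\alpha,0)$ and $\beta$ by $\max(\beta,0)$. The opening remains less than $\pi$, and the sector is now a convex cone containing $1$. Put

$$
w=e^{-i(\alpha+\beta)/2},\qquad\sigma=\cos\frac{\beta-\alpha}2>0.
$$

Then $\operatorname{Re}(wz)\ge\sigma|z|$ throughout the sector. In particular, $\operatorname{Re}w\ge\sigma$.

Adding a constant to $q$ affects neither (M) nor compactness of the resolvent, so replace $q$ by $q-q_0+1/\sigma$. For large $x$, the new $q(x)$ lies in the sector and satisfies $|q|\ge\operatorname{Re}(wq)\ge1$. Thus (1) holds with $\delta=0$, and the Proposition applies. ∎

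## 4. Wider sectors

**Proof of Theorem 3.** The primitive

$$
s(x)=\int_0^xq=i\int_0^{x^2}(-1)^{\lfloor t\rfloor}\,dt
$$

is purely imaginary, and $|s|\le1$. So $u(x)=\exp\int_0^xs$ satisfies $|u|=1$, $u'=su$ and $u''=(q+s^2)u$.

Take $\varphi\in C_c^\infty(0,1)$ with $\|\varphi\|=1$, and put $\varphi_k(x)=\varphi(x-k)$ for $k=1,2,\dots$. The functions $y_k=\varphi_ku$ are orthonormal, and

$$
-y_k''+qy_k=-(\varphi_k''+2s\varphi_k'+s^2\varphi_k)\,u .
$$

Thus $y_k$ lies in the domain of $L_0$, and $\|L_0y_k\|\le\|\varphi''\|+2\|\varphi'\|+1$. Now apply $(*)$. ∎

**Proof of Theorem 4.** We may assume $x_0>0$. Take $w=q^{-1/2}$, using the principal branch, and $\sigma=\sin(\varkappa/2)$. Then $|w|\le1=|w|^2|q|$. The arguments of $w$ and $wq=q^{1/2}$ have modulus at most $(\pi-\varkappa)/2$, and

$$
|w'|=\tfrac12|q'||q|^{-3/2}\le2\delta\sigma .
$$

So (1) holds, and the Proposition gives $1\Rightarrow2$. Theorem 1 gives $2\Rightarrow3$.

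To prove $3\Rightarrow1$, fix $d>0$. For $x\ge x_0$, let $I=[x,x+d]$ and $m=\min_I|w|$. Since $\int_I|q|\le d/m^2$, condition 3 forces $m\to0$ as $x\to\infty$. A point where the minimum is attained is an endpoint of a subinterval of $I$ of length $d/2$. As $|w'|\le2$,

$$
\int_I|q|^{1/2}=\int_I\frac1{|w|}\ge\int_0^{d/2}\frac{dt}{m+2t}=\frac12\log\Big(1+\frac dm\Big)\longrightarrow\infty .\qquad∎
$$
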